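# The sharp stability regime of the viscous Faraday wave problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A horizontally periodic layer of viscous fluid with a free surface lies on a plate vibrating with amplitude $A$ and frequency $\omega$. Altizio, Tice, Wu and Yasuda proved nonlinear stability of the flat state in regimes that, for large $\omega$, require $A\lesssim\omega^{-3}$ with surface tension and $A\lesssim\omega^{-8}$ without it. We prove nonlinear stability for $|A|\le c(\omega^{-2}+\omega^{-1/2})$, with or without surface tension. We show that this bound is optimal up to a constant factor at every frequency, by proving nonlinear instability at an amplitude of the same order. We also prove that fast vibration suppresses the Rayleigh–Taylor instability in the nonlinear problem.

## 1. Introduction

### 1.1 The problem and previous results

Fix $\mu,b,L_1,L_2>0$ and a smooth, nonconstant, 1-periodic real function $f$. Put $\Sigma=(\mathbb R/L_1\mathbb Z)\times(\mathbb R/L_2\mathbb Z)$. The plate is at height $-b+Af(\omega t)$. In the frame of the plate, the fluid occupies $\{-b<x_3<\bar\eta(x',t)\}$, where $\int_\Sigma\bar\eta=0$, and satisfies (see [1])

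$$
\begin{cases}
\partial_t\bar u+\bar u\cdot\nabla\bar u-\mu\Delta\bar u+\nabla\bar p=0,\quad \operatorname{div}\bar u=0&\text{in the fluid},\\
\partial_t\bar\eta=\bar u_3-\bar u'\cdot\nabla'\bar\eta,\quad(\bar pI-\mu\mathbb D\bar u)\mathbf n=\big((g+a(t))\bar\eta-\sigma\mathfrak H\big)\mathbf n&\text{on the surface},\\
\bar u=0&\text{on the plate}.
\end{cases}\tag{1.1}
$$

Here $a(t)=A\omega^2f''(\omega t)$ and $\mathbb Du=\nabla u+\nabla u^T$. The vector $\mathbf n$ is the outer unit normal, $\sigma\ge0$ is the surface tension, and $\mathfrak H=\operatorname{div}'(\nabla'\bar\eta/\sqrt{1+|\nabla'\bar\eta|^2})$. Primes on vectors and operators denote horizontal parts.

We allow $A\in\mathbb R$. Changing the sign of $A$ replaces $f$ by $-f$, which for a sinusoid is just a time shift.

To my knowledge, the best previous nonlinear results are those of Altizio, Tice, Wu and Yasuda [1, Theorems 2.3–2.5]. For $g>0$ and small data they prove:

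* exponential decay for fixed $\sigma>0$, if $A(\omega^2+\omega^3)$ is small;
* decay at rate $(1+t)^{-(2N-4)}$, uniformly in $\sigma\in[0,1]$, and convergence as $\sigma\to0$, if $A\sum_{j=2}^{2N+2}\omega^j$ is small. Here $N\ge3$ and the initial velocity lies in $H^{4N}$.

They leave the complement of these regimes open. The linearized problem has a large physical literature: see [4] for the inviscid case, [9] for numerical Floquet analysis, and [5, 11] for asymptotics and experiments at strong viscosity. Stabilization of the Rayleigh–Taylor instability by vibration was observed by Wolf [15] and studied linearly in [14].

### 1.2 The threshold

The linearization of (1.1) at zero decouples into horizontal Fourier modes $\xi$. Let $\Lambda_\xi$ be the Floquet growth rate of the mode $\xi\neq0$, defined in Section 2. Call the flat state *spectrally stable* if all $\Lambda_\xi<0$, and *spectrally unstable* if some $\Lambda_\xi>0$. Put

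$$M=\sum_n|\widehat{f''}(n)|,\qquad k_1=2\pi/\max(L_1,L_2).$$

**Theorem 1.** Let $g,\sigma_1>0$. There are $c,C,\omega_0>0$ such that the following hold for all $\sigma\in[0,\sigma_1]$ and all $\omega>0$.

(a) The flat state is spectrally stable whenever $|A|\le c(\omega^{-2}+\omega^{-1/2})$.

(b) It is spectrally unstable for some real $A$ with $|A|\le C(\omega^{-2}+\omega^{-1/2})$.

(c) For $\omega\ge\omega_0$, the bounds in (a) and (b) may be replaced by $\frac1{12M}\sqrt{\mu/\omega}$ and $C_f\sqrt{\mu/\omega}$ respectively, where $C_f$ depends only on $f$.

Thus at high frequency the critical amplitude is comparable to the thickness of the viscous boundary layer.

### 1.3 Nonlinear results

We use Lagrangian coordinates on $\Omega=\Sigma\times(-b,0)$, whose top we identify with $\Sigma$ and whose bottom is $\Sigma_b$. Given an initial surface $\eta_0$ of mean zero, set

$$X=x+\zeta,\qquad \zeta=(1+x_3/b)\,(e^{x_3|\nabla'|}\eta_0)\,e_3+\int_0^tu\,dt.$$

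At $t=0$, $X$ is the flattening map of [1]. Put $Z=\nabla\zeta$, $J=\det(I+Z)$, $\mathcal A=(I+Z)^{-T}$ and $\nabla_{\mathcal A}=\mathcal A\nabla$. Let $\Pi$ remove the mean over $\Sigma$, and put $\eta=\Pi\zeta_3|_\Sigma$. After subtracting a function of time from the pressure, (1.1) becomes

$$
\begin{cases}
\partial_tu-\mu\Delta_{\mathcal A}u+\nabla_{\mathcal A}p=0,\quad\operatorname{div}_{\mathcal A}u=0&\text{in }\Omega,\\
\partial_iX\cdot(\mathbb D_{\mathcal A}u)\mathbf n=0\quad(i=1,2)&\text{on }\Sigma,\\
p-\mu\,\mathbf n\cdot(\mathbb D_{\mathcal A}u)\mathbf n=(g+a)\eta-\sigma\Pi\mathfrak H&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_b.
\end{cases}\tag{1.2}
$$

Here $\mathbf n$ is the unit vector along $\partial_1X\times\partial_2X$, $\mathfrak g_{ij}=\partial_iX\cdot\partial_jX$, and $\mathfrak H=\mathfrak g^{ij}\partial_i\partial_j\zeta\cdot\mathbf n$ with $i,j\in\{1,2\}$.

For all solutions constructed below, $Z$ is continuous and uniformly small. Then $X$ is a diffeomorphism onto the region under a graph $\bar\eta$, with $\bar\eta\circ X'=\zeta_3$ on $\Sigma$, and we recover a solution of (1.1). Volume conservation gives $\int\bar\eta=0$, so $\zeta_3$ vanishes somewhere on $\Sigma$. Hence

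$$\|\bar\eta\|_{L^\infty}\le2\|\eta\|_{L^\infty},\qquad\|\eta\|_{L^2}\le\|\zeta_3\|_{L^2(\Sigma)}\le2\|\bar\eta\|_{L^2}.\tag{1.3}$$

Write $|\cdot|_r$ for the norm of $H^r=H^r(\Sigma)$. Let $\mathcal H^{r,j}$ have the norm $\|v\|_{r,j}=\|(1-\Delta')^{r/2}v\|_{H^j(\Omega)}$. For $U=(u,p,\eta)$ and a time interval $I$, put

$$\|U\|_{\mathcal X^r(I)}^2=\int_I\Big(\|u\|_{r,2}^2+\|\partial_tu\|_{r,0}^2+\|p\|_{r,1}^2+|\eta|_{r+1/2}^2\Big)dt.$$

With $I_n=(n,n+2)$, define

$$[U]_{s,m,\gamma}^2=\sum_{j=0}^m\sum_{n\ge0}(1+n)^{2j}e^{2\gamma n}\|U\|^2_{\mathcal X^{s-j}(I_n)}.\tag{1.4}$$

Initial data are *compatible* if $\int\eta_0=0$, $u_0|_{\Sigma_b}=0$ and $\operatorname{div}_{\mathcal A(0)}u_0=0$. Their size is

$$\mathcal I_s=\|u_0\|_{s,1}+|\eta_0|_{s+3/2}+\sqrt\sigma\,|\eta_0|_{s+2}.$$

**Theorem 2 (nonlinear stability).** Fix $g,A,\omega$. Let $\mathcal K\subset[0,\infty)$ be a compact set of values of $\sigma$ at which the flat state is spectrally stable. Let $m\ge0$ and $s\ge m+1$ be integers. If $m=0$ or $g\le0$, assume $0\notin\mathcal K$.

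There are $\varepsilon_0,c,C>0$ such that, for $\sigma\in\mathcal K$ and compatible data with $\mathcal I_s\le\varepsilon_0$, problem (1.2) has a global solution with $[U]_{s,m,c\sqrt\sigma}\le C\mathcal I_s$. It is unique in $\mathcal X^1(0,T)$ for every $T$. For $0\le j\le m$,

$$\|u(t)\|_{s-j,1}+|\eta(t)|_{s-j+1}+\sqrt\sigma\,|\Pi\mathfrak H(t)|_{s-j}\le C\,\mathcal I_s\,(1+t)^{-j}e^{-c\sqrt\sigma\,t}.\tag{1.5}$$

Moreover:

(i) If $0,\sigma\in\mathcal K$ and $s\ge m+3$, solutions with the same data satisfy $[U^\sigma-U^0]_{s-2,m,0}\le C\sigma\mathcal I_s$.

(ii) If $g>0$, there is $c_0>0$ such that the constants can be chosen independent of $(A,\omega)$ in the region $|A|\omega^2\le c_0$.

**Theorem 3 (nonlinear instability).** Suppose that $g>0$ or $\sigma>0$, and that the flat state is spectrally unstable. Then $\Lambda_*=\max_\xi\Lambda_\xi$ exists. For each integer $s\ge1$ there is $\varepsilon_*>0$ with the following property. There are compatible data with $\mathcal I_s$ arbitrarily small, and solutions of (1.2) with these data, such that $\|\bar\eta(t)\|_{L^2}\ge\varepsilon_*$ at some time $t\le\Lambda_*^{-1}\log(1/\mathcal I_s)$.

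**Theorem 4 (Rayleigh–Taylor stabilization).** Let $g\le0$ and $\sigma>0$. Suppose $\mathsf v>0$ satisfies

$$g+\sigma k_1^2+\mathsf v^2k_1\tanh(k_1b)\int_0^1|f'|^2>0.$$

Then for $A=\mathsf v/\omega$ and all sufficiently large $\omega$, the flat state is spectrally stable. By Theorem 2 it is therefore nonlinearly exponentially stable.

**What is new.** Theorems 1 and 2 improve the high-frequency exponents $-3$ and $-(2N+2)$ of [1] to $-1/2$, and the regime no longer shrinks with the desired decay rate. Theorems 1(b) and 3 show that no further improvement in order is possible at any frequency. The uniform factor $e^{-c\sqrt\sigma t}$, the convergence rate in (i), and Theorem 4 have no counterpart in [1].

**Scope.** The data classes of [1] are contained in ours, with $s=1$ and $s=4N-1$. Our higher norms count only horizontal derivatives, in both hypothesis and conclusion. Outside the region in (ii), $\varepsilon_0$ may depend on $A$ and $\omega$. Theorem 1(b) does not assert instability for every larger amplitude, and for general $f$ it does not specify the sign of $A$.

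## 2. The mode equation

We recall standard facts about the Stokes operator with a free surface (see [3]). Let

$$H=\{v\in L^2(\Omega):\operatorname{div}v=0,\ v_3|_{\Sigma_b}=0\},\qquad V=\{v\in H\cap H^1(\Omega):v|_{\Sigma_b}=0\}.$$

Let $\mathbb P$ be the orthogonal projection onto $H$. Its kernel is $\{\nabla\psi:\psi\in H^1(\Omega),\ \psi|_\Sigma=0\}$. Let $\mathcal E$ denote harmonic extension from $\Sigma$ with zero Neumann data on $\Sigma_b$.

The form $\frac\mu2\int|\mathbb Dv|^2$ on $V$ defines a positive self-adjoint operator $S$ on $H$ with compact resolvent. It satisfies

$$D(S)=\{v\in V\cap H^2(\Omega):(\mathbb Dv)_{13}=(\mathbb Dv)_{23}=0\text{ on }\Sigma\},$$

$$Sv=-\mu\mathbb P\Delta v+2\mu\nabla\mathcal E(\partial_3v_3|_\Sigma),\qquad \|v\|_{H^2(\Omega)}\lesssim\|Sv\|_{L^2}.$$

Fix $\xi\ne0$ and put $k=|\xi|$. Let $H_\xi$ consist of the fields $v(x_3)e^{i\xi\cdot x'}$ in the complexification of $H$, with the inner product of $L^2(-b,0)$. Put $e=\nabla\mathcal E(e^{i\xi\cdot x'})\in H_\xi$. Integration by parts gives

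$$(v,e)=v_3(0),\qquad\|e\|^2=k\tanh(kb)\le k.$$

The linearized equations for the velocity $v$ and height $h$ of this mode are

$$\dot v+Sv+(G+a(t))\,h\,e=0,\qquad\dot h=(v,e),\qquad G=g+\sigma k^2.\tag{2.1}$$

Set $\ell=\mu k^2/2$, $e_*=S^{-1}e$ and $Y_0=(e_*,e)$.

**Lemma 2.1.** On $H_\xi$ we have $S\ge\ell$, and hence $Y_0\le2/(\mu k)$. If $kb\ge1$, then $Y_0\ge1/(11\mu k)$.

*Proof.* Rotate so that $\xi=(k,0)$. A field in $V\cap H_\xi$ has the form $v=(i\psi'/k,v_2,\psi)$ with $\psi(-b)=\psi'(-b)=0$, and

$$\mu^{-1}\|S^{1/2}v\|^2=4\|\psi'\|^2+k^{-2}\|\psi''+k^2\psi\|^2+\|v_2'\|^2+k^2\|v_2\|^2.$$

If $\chi(-b)=0$, then $\|\chi'+k\chi\|^2\ge\|\chi'\|^2+k^2\|\chi\|^2$. Using this twice gives

$$2\big(4\|\psi'\|^2+k^{-2}\|\psi''+k^2\psi\|^2\big)\ge k^{-2}\|(\partial_3+k)^2\psi\|^2\ge\|\psi'\|^2+k^2\|\psi\|^2.$$

This proves $S\ge\ell$. Next, $Y_0=\sup|v_3(0)|^2/\|S^{1/2}v\|^2$. The choice $\psi=(1+kx_3)_+^2$, $v_2=0$ has $v_3(0)=1$ and $\|S^{1/2}v\|^2=\frac{163}{15}\mu k$. ∎

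System (2.1) is a bounded perturbation of the generator of a compact semigroup. By the Dyson series, its period map on $H_\xi\times\mathbb C$ is compact and is an entire function of $(G,A)$. We define $\Lambda_\xi$ as $\omega$ times the logarithm of its spectral radius.

We use two classical facts [2, §3.4]. The spectral radius is continuous on compact operators (Newburgh). Its logarithm is subharmonic along holomorphic families (Vesentini).

If $A=0$ and $G>0$, then $\frac{d}{dt}(\|v\|^2+G|h|^2)=-2\|S^{1/2}v\|^2$, which gives $\Lambda_\xi<0$. By continuity, stability persists along any path of real parameters $(G,A)$ on which there is no *neutral solution*, meaning a nonzero Floquet solution with multiplier of modulus one.

As in [9], we expand a neutral solution in a Fourier series:

$$h=\sum_nh_ne^{i\tau_nt}\not\equiv0,\qquad\tau_n=\tau+2\pi n\omega,\qquad|\tau|\le\pi\omega.$$

By the spectral theorem,

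$$Y(z):=((z+S)^{-1}e,e)=\int_{[\ell,\infty)}\frac{d\rho(\lambda)}{z+\lambda},$$

where $\rho$ is a positive measure of mass $k\tanh(kb)$. In particular $\operatorname{Re}Y(i\tau)>0$. Let $a_n$ be the Fourier coefficients of $a$, so that $a_0=0$. Eliminating $v$ from (2.1) gives

$$D(\tau_n)h_n+(a*h)_n=0,\qquad D(\tau):=G+\frac{i\tau}{Y(i\tau)}.\tag{2.2}$$

Since $|D(\tau)|\ge\tau^2/k-|G|$, iteration of (2.2) shows that $h$ is smooth.

By Cauchy–Schwarz,

$$|Y(i\tau)|^2\le\int\frac{d\rho}\lambda\int\frac{\lambda\,d\rho}{\lambda^2+\tau^2}=Y_0\operatorname{Re}Y(i\tau).$$

Therefore

$$|\operatorname{Im}D(\tau)|\ge|\tau|/Y_0\ge\mu k|\tau|/2.\tag{2.3}$$

Put $W(\tau)=Y(i\tau)/(i\tau)$, so that $D=G+1/W$. If $0<|\tau|\le\ell$, then $|\arg Y(i\tau)|\le\pi/4$, so $W$ makes an angle of at least $\pi/4$ with the real axis. Consequently

$$|1+GW(\tau)|\ge1/\sqrt2,\qquad|D(\tau)|\ge|G|/\sqrt2\qquad(0<|\tau|\le\ell).\tag{2.4}$$

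## 3. Proof of Theorems 1 and 4

Angle brackets denote the mean over one time period.

### 3.1 Stability

**Proposition 3.1.** If $G>0$ and $\|a\|_\infty<\min(G/\sqrt2,\ \mu^2k^3/4)$, then $\Lambda_\xi<0$.

*Proof.* By (2.3), (2.4) and $D(0)=G$, we have $\inf|D|>\|a\|_\infty$. Parseval's identity and (2.2) exclude neutral solutions. The same is true for all smaller amplitudes. ∎

The next result uses the sign of the averaged effect of the vibration.

**Proposition 3.2.** Put $\varpi=\max(\ell,\omega)$. Let $G\in\mathbb R$, and assume

$$|G|k\le\varpi^2/2,\qquad12M|A|\le\sqrt{\mu/\omega}.\tag{3.1}$$

Then every neutral solution has $\tau=0$, and its height $h$ is a constant multiple of a strictly positive function. If $G>0$, then $\Lambda_\xi<0$.

*Proof. Step 1: reduction to a scalar equation.* For $|\tau|\ge\omega$, the spectral formula gives

$$|W(\tau)|\le\frac k{\omega\varpi},\qquad|W'(\tau)|\le\frac{2k}{\omega^2\varpi}.$$

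We also have $|1+GW|\ge1/2$ there. For $|\tau|\le\ell$ this follows from (2.4). Otherwise $|\tau|\ge\varpi$, and $|GW|\le|G|k/\tau^2\le1/2$. Since $1/D=W/(1+GW)$, we obtain

$$|1/D|\le\frac{2k}{\omega\varpi},\qquad|(1/D)'|\le\frac{8k}{\omega^2\varpi}\qquad(|\tau|\ge\omega).$$

Let $\mathfrak m=\sum|a_n|=M|A|\omega^2$ and $\epsilon=2k\mathfrak m/(\omega\varpi)$. Since $\varpi\ge k\sqrt{\mu\omega/2}$, (3.1) gives $\epsilon\le2\sqrt2/12<1/4$.

For $|\tau|\le\pi\omega$, define $\mathcal T_\tau$ on $\ell^1(\mathbb Z)$ by

$$(\mathcal T_\tau y)_0=0,\qquad(\mathcal T_\tau y)_n=-(a*y)_n/D(\tau_n)\quad(n\ne0).$$

Then $\|\mathcal T_\tau\|\le\epsilon$ and $\|\mathcal T_\tau-\mathcal T_0\|\le4\epsilon|\tau|/\omega$. Hence $y(\tau)=(I-\mathcal T_\tau)^{-1}\delta_0$ satisfies

$$\|y(\tau)-\delta_0\|_{\ell^1}\le1/3,\qquad\|y(\tau)-y(0)\|_{\ell^1}\le8\epsilon|\tau|/\omega.$$

For a neutral solution, the equations (2.2) with $n\neq0$ say that $(h_n)=h_0\,y(\tau)$. So $h_0\ne0$, and the equation with $n=0$ reads

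$$D(\tau)+\Gamma(\tau)=0,\qquad\Gamma(\tau):=(a*y(\tau))_0.\tag{3.2}$$

*Step 2: $\tau=0$.* Since $a$ is real and $D(-\tau)=\overline{D(\tau)}$, the sequence $y(0)$ represents a real function, and $\Gamma(0)$ is real. Thus

$$|\operatorname{Im}\Gamma(\tau)|\le\frac{8\epsilon\mathfrak m|\tau|}\omega\le16kM^2A^2\omega|\tau|\le\frac{\mu k|\tau|}9.$$

By (2.3) and (3.2), $\tau=0$. After normalizing $h_0=1$, the function $h$ is real and periodic, and $h\ge2/3$.

*Step 3: a positive periodic solution forces $G\le0$.* The function $Y$ is a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [12, Theorems 6.2 and 7.3]. That is,

$$\frac1{Y(z)}=d_0+d_1z+\int_{(0,\infty)}\frac z{z+\lambda}\,d\nu(\lambda),$$

where $d_0,d_1\ge0$, $\nu\ge0$ and $\int(1+\lambda)^{-1}d\nu<\infty$.

Put $h^\lambda(t)=\int_0^\infty\lambda e^{-\lambda r}h(t-r)\,dr$. The operator $h\mapsto\dot h+\lambda(h^\lambda-h)$ has symbol $z^2/(z+\lambda)$. So (2.2) is the equation

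$$d_0\dot h+d_1\ddot h+\int\big(\dot h+\lambda(h^\lambda-h)\big)\,d\nu(\lambda)+(G+a)h=0.$$

The integrand is uniformly $O((1+\lambda)^{-1})$ because $h$ is smooth.

Divide by $h$ and average. We have $\langle\dot h/h\rangle=\langle a\rangle=0$ and $\langle\ddot h/h\rangle=\langle\dot h^2/h^2\rangle\ge0$. Jensen's inequality gives

$$\langle h(\cdot-r)/h\rangle\ge\exp\langle\log h(\cdot-r)-\log h\rangle=1,$$

so $\langle h^\lambda/h\rangle\ge1$. It follows that $G\le0$.

If $G>0$, there is therefore no neutral solution at the given amplitude or any smaller one. Hence $\Lambda_\xi<0$. ∎

**Proof of Theorem 1(a) and the first bound in (c).** For large $k$ we have $(|g|+\sigma_1k^2)k\le\ell^2/2$. For the remaining $k$, the left side is at most $\omega^2/2$ once $\omega\ge\omega_0$. So for $\omega\ge\omega_0$ the first condition in (3.1) holds for every mode, and Proposition 3.2 applies.

For $\omega\le\omega_0$, the hypothesis of (a) gives $|A|\omega^2\le c(1+\omega_0^{3/2})$. Since $G\ge g$ and $k\ge k_1$, Proposition 3.1 applies when $c$ is small. ∎

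**Proof of Theorem 4.** For large $\omega$, (3.1) holds for every mode, as above. So all modes with $g+\sigma k^2>0$ are stable.

Finitely many modes remain. Fix one of them, and let $G$ vary in $[g+\sigma k^2,1]$. For large $\omega$, (3.1) holds on this interval, and the mode is stable at $G=1$. A neutral solution would require $G+\Gamma(0)=0$.

Here $\epsilon=O(\omega^{-1})$ and $\mathfrak m=O(\omega)$. Also $\tau^2/D(\tau)\to-k\tanh(kb)$ as $|\tau|\to\infty$. The Neumann series therefore gives, uniformly in $G$,

$$\Gamma(0)=-\sum_{n\ne0}\frac{|a_n|^2}{D(2\pi n\omega)}+O(\epsilon^2\mathfrak m)\longrightarrow\mathsf v^2k\tanh(kb)\int_0^1|f'|^2\qquad(\omega\to\infty).$$

By the hypothesis and $k\ge k_1$, we get $G+\Gamma(0)>0$ on the whole interval for large $\omega$. So the mode is stable. ∎

### 3.2 Instability

We first find growth at an imaginary amplitude, where it can be computed perturbatively. We then transfer it to a real amplitude by subharmonicity, in the spirit of Herman [8].

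Assume $kb\ge1$ and write $\phi=f''$. Replace $t,S,e,v$ by $\ell t,\ S/\ell,\ e/\sqrt k,\ \sqrt k\,v/\ell$, keeping the same letters in this subsection. By Lemma 2.1,

$$S\ge1,\qquad\|e\|\le1,\qquad1\ge\|e_*\|\ge Y_0\ge1/22.$$

System (2.1) keeps its form, with $G+a$ replaced by

$$q(t)=\tilde G+\alpha\phi(\tilde\omega t),\qquad\tilde G=kG/\ell^2,\quad\tilde\omega=\omega/\ell,\quad\alpha=kA\omega^2/\ell^2.$$

Let $\Lambda(\alpha)$ be the growth rate of the rescaled system. It is subharmonic in $\alpha\in\mathbb C$.

**Proposition 3.3.** There are $\beta\in(0,1)$ and $P>1$, depending only on $f$, such that if $|\tilde G|\le\beta^3$ and $\tilde\omega\le\beta$, then $\Lambda(\alpha)>0$ for some $\alpha\in[-P,P]$.

*Proof.* All implied constants depend only on $f$. Take $\alpha=i\beta$ with $\beta$ small. We look for a periodic solution of the Riccati equation

$$\dot{\mathbf r}+S\mathbf r+(\mathbf r,e)\mathbf r+qe=0.\tag{3.3}$$

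It yields the Floquet solution $h=\exp\int_0^t(\mathbf r,e)$, $v=h\mathbf r$.

On continuous periodic $H_\xi$-valued functions, $\mathcal R=(\partial_t+S)^{-1}$ has norm at most $1$. If $\|q\|_\infty\le1/8$, the map $\mathbf r\mapsto-\mathcal R(qe+(\mathbf r,e)\mathbf r)$ is a contraction on the ball of radius $2\|q\|_\infty$. This gives a solution of (3.3). Since $\mathcal R(qe)=qe_*-\mathcal R(\dot qe_*)$ and $\dot q=O(\beta^2)$,

$$\mathbf r=-i\beta\phi(\tilde\omega t)\,e_*+O(\beta^2).$$

Pair (3.3) with $e_*$ and average:

$$\langle(\mathbf r,e)\rangle=-\tilde GY_0-\langle(\mathbf r,e)(\mathbf r,e_*)\rangle=\beta^2Y_0\|e_*\|^2\int_0^1\phi^2+O(\beta^3).$$

We can therefore fix $\beta$ and $c_f>0$, depending only on $f$, so that $\Lambda(i\beta)\ge c_f$.

For general $\alpha$, put $\kappa=1+|\alpha|\|\phi\|_\infty\ge\|q\|_\infty$. The quantity $E=\|v\|^2+\kappa|h|^2$ satisfies $\dot E\le4\kappa|h|\|v\|\le2\sqrt\kappa\,E$. Hence $\Lambda(\alpha)\le\sqrt\kappa$.

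Suppose that $\Lambda\le0$ on $[-P,P]$. In the upper half-disc of radius $P$, the circular arc has harmonic measure $\frac4\pi\arctan(\beta/P)$ at $i\beta$. The maximum principle gives

$$c_f\le\Lambda(i\beta)\le\frac{4\beta}{\pi P}\sqrt{1+P\|\phi\|_\infty}.$$

This is false for a sufficiently large $P$ depending only on $f$. ∎

**Proof of Theorem 1(b) and the second bound in (c).** Choose $k_*\ge1/b$ so that $4(g+\sigma_1k^2)\le\beta^3\mu^2k^3$ for all $k\ge k_*$. Let $k$ be the least integer multiple of $k_1$ with

$$k\ge\max\big(k_*,\sqrt{2\omega/(\beta\mu)}\big).$$

Proposition 3.3 gives an unstable amplitude with $|A|\le P\mu^2k^3/(4\omega^2)$. Since $k\lesssim1+\sqrt\omega$, this proves (b). After increasing $\omega_0$, we have $k\le2\sqrt{\omega/(\beta\mu)}$ for $\omega\ge\omega_0$. This gives (c) with $C_f=2P\beta^{-3/2}$. ∎

## 4. Linear estimates

From now on $g,A,\omega$ are fixed. We consider two situations.

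* **(S)** The hypotheses of Theorem 2 hold, $\sigma\in\mathcal K$, and $0\le\gamma\le c\sqrt\sigma$ with $c$ small.
* **(U)** The hypotheses of Theorem 3 hold, $m=0$, and $\gamma=-\frac32\Lambda_*$.

### 4.1 A uniform estimate for the modes

Consider the forced system

$$\dot v+Sv+(G+a)he=\mathsf F,\qquad\dot h=(v,e)+\mathsf K.\tag{4.1}$$

Put $G_*=1+\sigma k^2$, and let $\|\cdot\|_\gamma$ be the norm of $L^2((0,\infty),e^{2\gamma t}dt)$.

**Lemma 4.1.** In both situations $\Lambda_\xi<0$ for all large $k$. In particular, $\Lambda_*$ exists in (U). Solutions of (4.1) satisfy

$$\|\dot v\|_\gamma+\|Sv\|_\gamma+k^{1/2}G_*\|h\|_\gamma\lesssim\|\mathsf F\|_\gamma+k^{3/2}\|\mathsf K\|_\gamma+\|S^{1/2}v(0)\|+kG_*^{1/2}|h(0)|,\tag{4.2}$$

uniformly in $\xi\ne0$ and, in (S), in $\sigma\in\mathcal K$. If $g>0$, the constants in (S) are also uniform for $\|a\|_\infty$ sufficiently small.

*Proof.* All absorptions below are made on finite time intervals, whose length is then sent to infinity.

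First let $\gamma\le0$. Pairing the first equation of (4.1) with $e^{2\gamma t}Sv$ gives

$$\|\dot v\|_\gamma+\|Sv\|_\gamma\lesssim\|\mathsf F\|_\gamma+k^{1/2}G_*\|h\|_\gamma+\|S^{1/2}v(0)\|.\tag{4.3}$$

For large $k$ we have $G\asymp G_*\lesssim k^2$, $Y_0\asymp k^{-1}$ and $\|e_*\|\lesssim k^{-3/2}$. The variable $\theta=h+(v,e_*)$ solves

$$\dot\theta+(G+a)Y_0\theta=(G+a)Y_0(v,e_*)+\mathsf K+(\mathsf F,e_*).$$

Since $a$ has a bounded primitive, the propagator of this scalar equation is bounded by $Ce^{-GY_0(t-t')}$. Young's inequality yields

$$k^{1/2}G\|h\|_\gamma\lesssim kG^{1/2}|\theta(0)|+k^{1/2}G\|(v,e_*)\|_\gamma+k^{3/2}\|\mathsf K\|_\gamma+\|\mathsf F\|_\gamma.$$

Moreover,

$$k^{1/2}G|(v,e_*)|\lesssim k^{-1}\|Sv\|,\qquad kG^{1/2}|(v(0),e_*)|\lesssim\|S^{1/2}v(0)\|.$$

Combining these with (4.3) and absorbing the term $k^{-1}\|Sv\|_\gamma$ proves (4.2) for large $k$. Taking $\gamma=0$ shows that every Floquet solution of such a mode is square integrable. So these modes are stable.

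Finitely many modes remain. Take $\gamma=0$ in (S) and $\gamma=-\frac32\Lambda_*$ in (U). Then $\gamma+\Lambda_\xi<0$, so Duhamel's formula bounds $\|v\|_\gamma+\|h\|_\gamma$, and (4.3) gives (4.2). The bound is uniform on $\mathcal K$ by compactness: if a power of the period map has norm below $1/2$ at one $\sigma$, the same holds nearby.

Now let $0<\gamma\le c\sqrt\sigma$ in (S). The pair $e^{\gamma t}(v,h)$ solves (4.1) with the additional forcing $\gamma e^{\gamma t}(v,h)$. Since $\gamma k^{3/2}\le ck^{1/2}G_*$ and $\gamma\|v\|\lesssim c\|Sv\|$, this forcing is absorbed in the unweighted estimate when $c$ is small.

Finally, if $g>0$ and $\|a\|_\infty$ is small, we start from the estimate for $a=0$ and absorb the forcing $-ahe$ in the same way. ∎

### 4.2 The inhomogeneous problem

Call $U=(u,p,\eta)$ *admissible* if $u|_{\Sigma_b}=0$, $\Pi\eta=\eta$ and $\partial_t\eta=\Pi u_3|_\Sigma$. For admissible $U$, consider

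$$
\begin{cases}
\partial_tu-\mu\Delta u+\nabla p=F,\quad\operatorname{div}u=\operatorname{div}R&\text{in }\Omega,\\
(\mathbb Du)_{i3}=B_i\quad(i=1,2)&\text{on }\Sigma,\\
p-2\mu\partial_3u_3-(g+a)\eta+\sigma\Delta'(\eta+Q)=B_3&\text{on }\Sigma,
\end{cases}\tag{4.4}
$$

where $R_3|_{\Sigma_b}=0$ and $\Pi Q=Q$. Let $\mathcal Y^r(I)$ be the space of $\mathbf F=(F,R,B,Q)$ normed by the following conditions, in which the first space refers to time:

$$F\in L^2\mathcal H^{r,0},\qquad R\in H^1\mathcal H^{r,0},\qquad\operatorname{div}R\in L^2\mathcal H^{r,1},$$

$$B\in L^2H^{r+1/2},\qquad B_1,B_2\in H^{1/4}H^r,\qquad Q\in L^2H^{r+1/2},\qquad\partial_tQ\in L^2H^{r+3/2}.$$

Define $[\mathbf F]_{s,m,\gamma}$ by (1.4), with $\mathcal Y$ in place of $\mathcal X$.

We use the parabolic trace theorem [10, Chapter 4, §2]. A function $w\in L^2\mathcal H^{r,2}\cap H^1\mathcal H^{r,0}$ belongs to $C(\bar I;\mathcal H^{r,1})$. Its boundary traces lie in $L^2H^{r+3/2}\cap H^{3/4}H^r$, and those of $\nabla w$ lie in $L^2H^{r+1/2}\cap H^{1/4}H^r$.

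**Proposition 4.2.** Assume (S) or (U). Suppose that $u_0|_{\Sigma_b}=0$, $\operatorname{div}u_0=\operatorname{div}R(0)$ and $\Pi\eta_0=\eta_0$. If the right side below is finite, then (4.4) has a unique admissible solution with these initial data, and

$$[U]_{s,m,\gamma}\lesssim[\mathbf F]_{s,m,\gamma}+\|u_0\|_{s,1}+|\eta_0+Q(0)|_{s+1}+\sqrt\sigma\,|\eta_0+Q(0)|_{s+2}.$$

The constant has the uniformity stated in Lemma 4.1. The same estimate holds on $(0,T)$ for integers $T\ge2$, with the sums restricted to $n\le T-2$ and a constant independent of $T$. Uniqueness holds on every time interval $(0,t_1)$.

*Proof. Step 1: lifting the constraints.* On each $I_n$ we construct $w$ with

$$\operatorname{div}w=\operatorname{div}R,\qquad(\mathbb Dw)_{i3}|_\Sigma=B_i\quad(i=1,2),\qquad w|_{\Sigma_b}=0,\tag{4.5}$$

whose norm in $L^2\mathcal H^{r,2}\cap H^1\mathcal H^{r,0}$ is at most $C\|\mathbf F\|_{\mathcal Y^r(I_n)}$, for all $r\le s$ simultaneously.

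Let $w^1=(I-\mathbb P)R=\nabla\psi$. Then $\Delta\psi=\operatorname{div}R$, $\psi|_\Sigma=0$ and $\partial_3\psi|_{\Sigma_b}=0$. Elliptic regularity and the boundedness of $\mathbb P$ give the required bound for $w^1$.

For $i=1,2$, put $B_i^*=B_i-(\mathbb Dw^1)_{i3}|_\Sigma$ and $d_i^*=-w_i^1|_{\Sigma_b}$. Extend these to $t\in\mathbb R$ boundedly in their trace spaces. Take the Fourier transform in $(t,x')$, and put $\varrho=(1+|\xi|^2+|\tau|)^{1/2}$. Choose $\chi\in C_c^\infty(-b/2,b/2)$ equal to $1$ near $0$. Define

$$\hat\Psi=\hat B^*\,\frac{x_3^2}2\,\chi(\varrho x_3)+\hat d^*\,(x_3+b)\,\chi(\varrho(x_3+b)),\qquad w^2=(\partial_3\Psi,-\operatorname{div}'\Psi).$$

Then $w=w^1+w^2$ satisfies (4.5). By scaling in $x_3$, the norm of $w^2$ is bounded by the $L^2$ norm of

$$(1+|\xi|)^r\big(\varrho^{1/2}|\hat B^*|+\varrho^{3/2}|\hat d^*|\big),$$

which the trace norms control.

Conditions (4.5) contain no time derivatives. We may therefore glue the local liftings with a uniform partition of unity in time.

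*Step 2: reduction to (4.1).* Put $v=u-w$ and $h=\eta+Q$, and set

$$F_1=F-\partial_tw+\mu\Delta w,\qquad P_1=B_3+2\mu\partial_3w_3|_\Sigma-(g+a)Q.$$

Then $v(0)\in V$. Applying $\mathbb P$ and $I-\mathbb P$ shows that (4.4) is equivalent to (4.1) in every mode, with

$$\mathsf F=\mathbb PF_1-\nabla\mathcal EP_1,\qquad\mathsf K=\Pi w_3|_\Sigma+\partial_tQ,$$

together with the formula

$$p=\mathcal E\big(2\mu\partial_3v_3+(g+a-\sigma\Delta')h+P_1\big)+p_0.$$

Here $p_0|_\Sigma=0$ and $\nabla p_0=(I-\mathbb P)(F_1+\mu\Delta v)$. The zero mode is simply $\dot v+Sv=\mathsf F$, $h=0$, and obeys the required estimates because $S$ is positive definite.

*Step 3: weights.* The pair $(1+t)^j(v,h)$ solves (4.1) with the additional forcing $j(1+t)^{j-1}(v,h)$. Its contribution to the right side of (4.2) is at most $Ck$ times the left side for the exponent $j-1$.

Multiply by $k^{s-j}$, square, sum over $\xi$, and induct on $j$. This bounds $v$ and $(1-\sigma\Delta')h$ in the required norms, and hence $u$, $\eta=h-Q$ and $p$.

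On $(0,T)$, extend $\mathsf F$ and $\mathsf K$ by zero. Uniqueness follows from uniqueness for (4.1). ∎

We record one consequence. Any data with $u_0|_{\Sigma_b}=0$ and $\Pi\eta_0=\eta_0$ are attained by an admissible $U$ with $[U]_{s,m,\gamma}\lesssim\mathcal I_s$. To see this, take $F,B,Q=0$, and let $R$ be the heat evolution of $u_0$ (Dirichlet on $\Sigma_b$, Neumann on $\Sigma$), cut off in time. This shows that the sets used in the fixed point arguments below are nonempty.

## 5. The nonlinear problem

Balancing growth of a high norm against decay of a low norm is the idea of Guo and Tice [7]. Gui [6] used it in Lagrangian coordinates with low normal regularity. Controlling the curvature remainder through its time derivative follows Solonnikov [13].

### 5.1 The nonlinear terms

System (1.2) is (4.4) with $\mathbf F=\mathcal N(U)$, where

$$F=\mu(\Delta_{\mathcal A}-\Delta)u+(\nabla-\nabla_{\mathcal A})p,\qquad R=(I-J\mathcal A^T)u,\qquad\Delta'Q=\Pi(\mathfrak H-\Delta'\eta),$$

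$$B_i=(\mathbb Du)_{i3}-\partial_iX\cdot(\mathbb D_{\mathcal A}u)\mathbf n,\qquad B_3=\mu\,\mathbf n\cdot(\mathbb D_{\mathcal A}u)\mathbf n-2\mu\partial_3u_3.$$

Let $\Phi$ denote any tensor depending analytically on $Z$ near $0$, and $\Phi_0$ any such tensor vanishing at $Z=0$. Schematically,

$$
\begin{gathered}
F=\Phi_0\nabla^2u+\nabla Z\,\Phi\nabla u+\Phi_0\nabla p,\qquad R=\Phi_0u,\qquad\operatorname{div}R=\Phi_0\nabla u,\qquad B=\Phi_0\nabla u|_\Sigma,\\
\Delta'Q=\Pi\big(\nabla'(\Phi_0\nabla'\eta)+\nabla'Z\,\Phi\nabla'\eta\big),\qquad\Delta'\partial_tQ=\Pi\big(\Phi_0\nabla'^2u+\nabla'Z\,\Phi\nabla'u\big).
\end{gathered}\tag{5.1}
$$

The formula for $\operatorname{div}R$ uses the Piola identity $\partial_j(J\mathcal A_{ij})=0$. The last two formulas follow from $\partial_t\zeta=u$ and

$$\mathfrak H-\Delta'\eta=(\mathfrak g^{ij}\mathbf n_3-\delta^{ij})\partial_i\partial_j\eta+\mathfrak g^{ij}\mathbf n'\cdot\partial_i\partial_j\zeta',\qquad\mathbf n'=\Phi\nabla'\eta.$$

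Thus every term in (5.1) contains a factor from $U$. This matters because $Z$ itself need not decay.

Let $\mathcal Z^r(I)=H^1(I;\mathcal H^{r,1})$. Given an integer $r\ge1$ and $\vartheta\in(0,1]$, write

$$\|\cdot\|_{(\vartheta)}^2=\|\cdot\|_{E^1}^2+\vartheta^2\|\cdot\|_{E^r}^2,$$

where $E$ is $\mathcal X$, $\mathcal Y$ or $\mathcal Z$ on $I_n$, as appropriate.

**Lemma 5.1.** There are $\delta_r,C_r>0$, independent of $n$ and $\vartheta$, with the following property. If $U,\tilde U$ are admissible and $\|Z\|_{(\vartheta)},\|\tilde Z\|_{(\vartheta)}\le\delta_r$, then

$$\|\mathcal N(U)-\mathcal N(\tilde U)\|_{(\vartheta)}\le C_r\big(\|Z\|_{(\vartheta)}\|U-\tilde U\|_{(\vartheta)}+\|Z-\tilde Z\|_{(\vartheta)}\|\tilde U\|_{(\vartheta)}\big).$$

In particular, $\|\mathcal N(U)\|_{(\vartheta)}\le C_r\|Z\|_{(\vartheta)}\|U\|_{(\vartheta)}$.

*Proof.* We first check the products for $r=1$. On $\Sigma$ we have $H^{3/2}\cdot H^\kappa\subset H^\kappa$ for $0\le\kappa\le3/2$, and $H^{1/2}\cdot H^{1/2}\subset L^2$. Since $\mathcal H^{1,1}\subset C([-b,0];H^{3/2})$, it follows that

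$$\mathcal H^{1,1}\cdot\mathcal H^{1,j}\subset\mathcal H^{1,j}\qquad(j=0,1).$$

So $\mathcal Z^1$ is a Banach algebra of continuous functions. Its elements multiply $L^2\mathcal H^{1,j}$ and $H^1\mathcal H^{1,0}$ boundedly. Their traces lie in $H^1H^{3/2}$. These traces multiply $L^2H^\kappa$ and $H^1H^1$, and hence $H^{1/4}H^1$ by interpolation.

Together with the trace theorem, this handles every multiplication by $\Phi$ or $\Phi_0$ in (5.1). The three remaining products are

$$
\begin{aligned}
\nabla Z\,(\Phi\nabla u)&\in L^\infty\mathcal H^{1,0}\cdot L^2\mathcal H^{1,1}\subset L^2\mathcal H^{1,0},\\
\nabla'Z\,(\Phi\nabla'\eta)&\in L^\infty H^{1/2}\cdot L^2H^{1/2}\subset L^2H^{-1/2},\\
\nabla'Z\,(\Phi\nabla'u)&\in L^\infty H^{1/2}\cdot L^2H^{3/2}\subset L^2H^{1/2}.
\end{aligned}
$$

These are the spaces required for $F$, $\Delta'Q$ and $\Delta'\partial_tQ$.

For $r>1$, each space $E^r$ involved is obtained from $E^1$ by adding $r-1$ horizontal derivatives. Hölder's inequality in $\xi$ gives

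$$\vartheta^{i/(r-1)}\|\cdot\|_{E^{1+i}}\lesssim\|\cdot\|_{(\vartheta)}\qquad(0\le i\le r-1).$$

By the Leibniz rule, all the products above are therefore bounded in the norms $\|\cdot\|_{(\vartheta)}$, uniformly in $\vartheta$.

For small $\delta_r$, the power series of each $\Phi$ converges in this algebra. It satisfies $\|\Phi_0(Z)\|_{(\vartheta)}\lesssim\|Z\|_{(\vartheta)}$ and $\|\Phi(Z)-\Phi(\tilde Z)\|_{(\vartheta)}\lesssim\|Z-\tilde Z\|_{(\vartheta)}$. The lemma now follows from (5.1). ∎

At $t=0$ we have $\Delta'Q(0)=\Phi_0(\nabla'\eta_0)\nabla'^2\eta_0$. Since $H^{s+1/2}$ multiplies $H^s$ and $H^{s-1}$, small data satisfy

$$|Q(0)|_{s+1}+\sqrt\sigma\,|Q(0)|_{s+2}\lesssim\mathcal I_s^2.\tag{5.2}$$

Compatible data also satisfy $\operatorname{div}u_0=\operatorname{div}R(0)$.

### 5.2 Proof of Theorem 2

**Existence.** Take $\gamma=c\sqrt\sigma$ and write $[\cdot]=[\cdot]_{s,m,\gamma}$. Let $\mathcal B$ be the complete metric space of admissible $U$ with the given initial data and $[U]\le\varepsilon_1$. Since $\partial_tZ=\nabla u$,

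$$\|Z\|_{\mathcal Z^r(I_n)}\lesssim|\eta_0|_{r+3/2}+\sum_{l\le n}\|U\|_{\mathcal X^r(I_l)}.\tag{5.3}$$

The same bound holds for differences, without the first term on the right.

Suppose first that $m\ge1$. Cauchy–Schwarz in (5.3) gives

$$\|Z\|_{\mathcal Z^{s-1}(I_n)}+(1+n)^{-1/2}\|Z\|_{\mathcal Z^s(I_n)}\lesssim\mathcal I_s+[U].$$

For the terms with $j\ge1$ in $[\mathcal N(U)]$, apply Lemma 5.1 with $r=s-j$ and $\vartheta=1$. For $j=0$, apply it with $r=s$ and $\vartheta=(1+n)^{-1/2}$. This gives

$$\|\mathcal N(U)\|_{\mathcal Y^s(I_n)}\lesssim(\mathcal I_s+[U])\Big(\|U\|_{\mathcal X^s(I_n)}+(1+n)^{1/2}\|U\|_{\mathcal X^1(I_n)}\Big).$$

The last term is controlled by the $j=1$ part of $[U]$.

If $m=0$, then $\gamma$ is bounded below by a positive constant on $\mathcal K$. So (5.3) bounds $\|Z\|_{\mathcal Z^s(I_n)}$ by $C(\mathcal I_s+[U])$, and we use $\vartheta=1$.

Differences are estimated in the same way. In both cases, for $U,\tilde U\in\mathcal B$,

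$$[\mathcal N(U)]\lesssim(\mathcal I_s+\varepsilon_1)[U],\qquad[\mathcal N(U)-\mathcal N(\tilde U)]\lesssim(\mathcal I_s+\varepsilon_1)[U-\tilde U].\tag{5.4}$$

Map $U\in\mathcal B$ to the solution of (4.4) with forcing $\mathcal N(U)$ and the given data. The values $R(0)$ and $Q(0)$ depend only on the data. By Proposition 4.2, (5.2) and (5.4), this map is a contraction of $\mathcal B$ when $\varepsilon_0\ll\varepsilon_1\ll1$. Its fixed point solves (1.2) and satisfies $[U]\lesssim\mathcal I_s$.

The map $\mathcal N$ does not involve $A$, $\omega$ or $\sigma$. So the uniformity in $\sigma$ and assertion (ii) follow from Lemma 4.1.

**Decay.** The bound for $u$ in (1.5) follows from the trace theorem. For the surface, put $h=\eta+Q$, so that $\Delta'h=\Pi\mathfrak H$. With $r=s-j$, the last equation of (4.4) bounds $\sigma h$ in the weighted space $L^2H^{r+5/2}$. Both $\partial_t\eta$ and $\partial_th$ are bounded in the weighted space $L^2H^{r+3/2}$. Integrating each Fourier mode from $t$ to $\infty$ gives

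$$|\eta(t)|_{r+1}^2+\sigma|h(t)|_{r+2}^2\le2\int_t^\infty\Big(|\eta|_{r+1/2}|\partial_t\eta|_{r+3/2}+\sigma|h|_{r+5/2}|\partial_th|_{r+3/2}\Big)dt'.$$

The weights are nondecreasing, so (1.5) follows.

**The limit $\sigma\to0$.** The solution $U^\sigma$ satisfies the system with zero surface tension, with the additional term $-\sigma\Delta'(\eta^\sigma+Q^\sigma)$ in $B_3$. This term has $[\cdot]_{s-2,m,0}$ norm at most $C\sigma\mathcal I_s$. Apply Proposition 4.2 to $U^\sigma-U^0$, and absorb the nonlinear difference using (5.4) with indices $(s-2,m,0)$. This proves (i).

**Uniqueness.** Let $\tilde U\in\mathcal X^1(0,T)$ be a solution with the same data that agrees with $U$ up to a time $t_0\in[0,T)$. Put $t_1=t_0+\delta<T$ and $\Theta=\tilde U-U$, extended by zero to negative times.

Extend $\Theta|_{t<t_1}$ past $t_1$ by reflection. For the component $\eta$, use the rule

$$y(t_1+t)=3y(t_1-t)-2y(t_1-2t).$$

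For the components $u$ and $p$, use

$$y(t_1+t)=-3y(t_1-t)+4y(t_1-2t).$$

The extension $\Theta^\delta$ is admissible and supported in $[t_0,t_0+2\delta]$. It satisfies $[\Theta^\delta]_{1,0,0}\lesssim d_\delta$, where $d_\delta=\|\Theta\|_{\mathcal X^1(t_0,t_1)}\to0$ as $\delta\to0$.

On $(0,t_1)$, $\Theta$ solves (4.4) with zero data and forcing $\mathcal N(U+\Theta^\delta)-\mathcal N(U)$. Proposition 4.2 with indices $(1,0,0)$, whose proof does not need $0\notin\mathcal K$ when $g>0$, together with Lemma 5.1 and (5.3), gives

$$d_\delta\le C(\mathcal I_s+d_\delta)\,d_\delta.$$

Hence $d_\delta=0$ for small $\delta$. Thus $\tilde U=U$ on $(0,T)$. ∎

### 5.3 Proof of Theorem 3

We use the standard strategy of following the fastest growing mode. Let $U_L=(u_L,p_L,\eta_L)$ be the real part of a Floquet solution with growth rate $\Lambda_*$, including its pressure. It has only the horizontal frequencies $\pm\xi$, and $|\eta_L(t)|_0$ is a fixed multiple of $|h(t)|$. Therefore

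$$\|U_L\|_{\mathcal X^s(I_n)}\lesssim e^{\Lambda_*n},\qquad\|\eta_L\|_{L^2((T-1/\omega,T)\times\Sigma)}\gtrsim e^{\Lambda_*T}.$$

Fix a small $\varepsilon>0$. For a large integer $T$, put $\delta=\varepsilon e^{-\Lambda_*T}$ and take the data

$$\eta_0=\delta\eta_L(0),\qquad u_0=\delta\,J(0)^{-1}(I+Z(0))\,u_L(0).$$

They are compatible by the Piola identity. They satisfy $\mathcal I_s\lesssim\delta$ and $\|u_0-\delta u_L(0)\|_{s,1}\lesssim\delta^2$.

Work on $(0,T)$ with $\gamma=-\frac32\Lambda_*$ and $[\cdot]=[\cdot]_{s,0,\gamma}$. We seek $U=\delta U_L+\Theta$, where $\Theta$ is admissible, has initial data $(u_0-\delta u_L(0),0)$, and satisfies

$$[\Theta]\le C_1\varepsilon^2e^{\gamma T}.\tag{5.5}$$

Assume $C_1\varepsilon\le1$. Then (5.3) and (5.5) give, with constants independent of $C_1$, $\varepsilon$ and $T$,

$$\|U\|_{\mathcal X^s(I_n)}+\|Z\|_{\mathcal Z^s(I_n)}\lesssim\varepsilon e^{\Lambda_*(n-T)},\qquad\|Z-\tilde Z\|_{\mathcal Z^s(I_n)}\lesssim e^{-\gamma n}[\Theta-\tilde\Theta].$$

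Apply Lemma 5.1 with $\vartheta=1$ and sum the geometric series, using $\gamma+2\Lambda_*>0$. We obtain

$$[\mathcal N(U)]\lesssim\varepsilon^2e^{\gamma T},\qquad[\mathcal N(U)-\mathcal N(\tilde U)]\lesssim\varepsilon[\Theta-\tilde\Theta].$$

The correction $\Theta$ must solve (4.4) with forcing $\mathcal N(U)$. By (5.2), the initial terms in Proposition 4.2 are $O(\delta^2)$, and $\delta^2\le\varepsilon^2e^{\gamma T}$. Choose $C_1$ large and then $\varepsilon$ small, both independent of $T$. The contraction principle then gives a solution of (1.2) on $(0,T)$ satisfying (5.5).

For this solution,

$$\|\eta\|_{L^2((T-1/\omega,T)\times\Sigma)}\ge c\varepsilon-CC_1\varepsilon^2\ge c\varepsilon/2,$$

after decreasing $\varepsilon$ if necessary. By (1.3), $\|\bar\eta(t)\|_{L^2}\ge\varepsilon_*$ at some $t\le T$, with $\varepsilon_*>0$ independent of $T$. Finally, $\mathcal I_s\le C\varepsilon e^{-\Lambda_*T}\le e^{-\Lambda_*T}$. So $\mathcal I_s\to0$ as $T\to\infty$, and $T\le\Lambda_*^{-1}\log(1/\mathcal I_s)$. ∎
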